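\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tp}{\mathrm{tp}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof That Hereditary $2$-WQO Graph Classes\\ Have Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is $2$-WQO if induced subgraph embeddings still well-quasi-order it after an arbitrary set of vertices is marked in each graph.
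Duron, M\"ahlmann, and Toru\'nczyk recently proved that hereditary classes with this property have bounded clique-width, which was the missing step in Pouzet's conjecture for graphs.
Their argument rests on the structure theory of monadically dependent classes.

We give a short proof that needs none of this theory.
Its only external ingredients are Ramsey's theorem and the relation between clique-width and well-linked sets due to Oum and Seymour.
We pass to an infinite graph on which the real line acts by automorphisms, and find a cut of small rank by recording where adjacencies change as a vertex is translated.
\end{abstract}

\section{Introduction}

A graph class $\CC$ is \emph{$k$-WQO} if every infinite sequence of graphs from $\CC$, with vertices labeled by $1,\ldots,k$, has a member that embeds into a later one as a labeled induced subgraph.
The second label makes a real difference.
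Paths are $1$-WQO, whereas paths with marked endpoints form an infinite antichain.

Pouzet~\cite{pouzet} asked whether further labels make any difference for \emph{hereditary} classes, those closed under induced subgraphs.
Daligault, Rao, and Thomass\'e~\cite[Conj.~5]{drt} conjectured that two labels already force such a class to have bounded clique-width.
One label does not, as shown by Lozin, Razgon, and Zamaraev~\cite{lrz}.
The conjecture was proved in 2026 by Duron, M\"ahlmann, and Toru\'nczyk.

\begin{theorem}[\cite{duron}]\label{thm:main}
If a hereditary class of graphs is $2$-WQO, then its clique-width is bounded.
\end{theorem}

Dumas and Lopez~\cite{dumaslopez} had answered Pouzet's question for hereditary classes of bounded clique-width.
Together, the two results show that a hereditary $2$-WQO graph class is $k$-WQO for every $k$, and even stays well-quasi-ordered under labels from any well-quasi-order.

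The proof in~\cite{duron}, which is the only earlier one we know of, goes through monadic dependence.
It invokes two substantial theorems of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{flip}: the description of monadic dependence by forbidden induced subgraphs, and the insulation property.
It then examines each family of forbidden subgraphs and analyzes insulators to obtain a Separator Lemma.
In this paper we prove Theorem~\ref{thm:main} without either theorem, and without flips, insulators, or a case analysis of obstructions.

\medskip
We keep the first and the last step of~\cite{duron}.
The first step says that a hereditary $2$-WQO class excludes some size of \emph{Brignall-Cocks patterns} (Lemma~\ref{lem:pattern}).
The last step excludes large well-linked sets, using that their well-linkedness is witnessed in subgraphs of bounded size (Lemma~\ref{lem:witness}).
Both lemmas and their arguments come from~\cite{duron}. They are short, and we prove them in full.

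What is new is the passage between the two.
Ramsey's theorem turns large well-linked sets and their witnesses into an infinite graph with a \emph{flow}, an action of $\R$ under which each adjacency changes only finitely often.
Call two vertices \emph{linked} if an arbitrarily small translation of one of them changes their adjacency.
We prove three facts about the graph of links.
\begin{enumerate}
\item It has no long induced path, since small translates of such a path form a pattern.
\item Hence distinct translates of a vertex lie in distinct components.
\item The vertices of one component have boundedly many neighborhoods ``at infinity''. Otherwise a second use of Ramsey's theorem gives a flow that violates the previous fact.
\end{enumerate}
Now take one component together with all its translates to the left.
A vertex of this set can slide left forever without changing its adjacency to the complement.
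By the third fact the set has small cut-rank, and by the second it splits the well-linked set.

The infinite graph is an instance of the classical construction of Ehrenfeucht and Mostowski~\cite{em}.
Cutting a structure along an indiscernible sequence so that few types cross the cut is an idea from the model theory of monadic dependence; see Shelah~\cite{shelah} and Braunfeld and Laskowski~\cite{bl}, where ``few'' is an infinite cardinal.
Our components play the role of the columns of an insulator~\cite{flip}, and the first fact above corresponds to the bound on the height of insulators in~\cite{duron}.
No result of these papers is used in the proof.

Like the original argument, ours applies the $2$-WQO hypothesis twice.
It therefore leaves open the question from~\cite{duron} whether excluding patterns is enough to bound clique-width.
Brignall~\cite{brignall} has shown that it is not enough to make a class $2$-WQO.

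\section{Preliminaries}

\paragraph{Graphs.}
Graphs are simple and undirected.
Members of graph classes are finite, but other graphs may be infinite.
We write $[n]=\{1,\ldots,n\}$.
The \emph{type} $\tp(u,v)$ of a pair of vertices is one of three values: \emph{equal}, \emph{adjacent}, or \emph{distinct and non-adjacent}.
An \emph{embedding} is a map between graphs that preserves the types of all pairs.

\paragraph{Well-quasi-orders.}
We think of a labeling with two labels as a set of \emph{marked} vertices.
Thus $\CC$ is $2$-WQO if for all $G_1,G_2,\ldots\in\CC$ and $S_i\subseteq V(G_i)$ there are $i<j$ and an embedding $\phi$ of $G_i$ into $G_j$ with $\phi^{-1}(S_j)=S_i$.

\paragraph{Rank-width.}
For a finite graph $G$ and $Z\subseteq V(G)$, the \emph{cut-rank} $\rk_G(Z)$ is the rank over $\mathbb{F}_2$ of the adjacency matrix between $Z$ and $V(G)\setminus Z$.
A set $W\subseteq V(G)$ is \emph{well-linked} in $G$ if
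\[
\rk_G(Z)\ge\min\bigl(|W\cap Z|,\,|W\setminus Z|\bigr)\qquad\text{for all }Z\subseteq V(G).
\]
Clearly, subsets of well-linked sets are well-linked.
The following is all we need to know about clique-width and rank-width.

\begin{theorem}[{Oum and Seymour~\cite[Prop.~6.3 and Thm.~5.2]{os}}]\label{thm:os}
A class of unbounded clique-width has unbounded rank-width, and a graph whose rank-width exceeds $n$ has a well-linked set of $n$ vertices.
\end{theorem}

\paragraph{Ramsey's theorem.}
We use it in the following form~\cite{ramsey}.
For all $p,c,q$ there is $n$ such that, whenever the subsets of $[n]$ of size at most $p$ are colored with $c$ colors, there is a $q$-element subset of $[n]$ inside which the color of a set depends only on its size.

\section{Brignall-Cocks patterns}

The following graphs come from the work of Brignall and Cocks~\cite{bc}.
Our definition is a rewording of the one in~\cite{duron}.

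\begin{definition}
Let $m,r\ge2$.
An \emph{$(m,r)$-pattern} is a graph on $[m]\times[r]$ in which
\begin{enumerate}
\item the adjacency of distinct vertices $(i,j)$ and $(i',j')$ is determined by $j$, $j'$, and the sign of $i-i'$ (negative, zero, or positive), and
\item for $j\ne j'$, this adjacency is the same for all three signs if and only if $|j-j'|>1$.
\end{enumerate}
A graph is \emph{$(m,r)$-pattern-free} if no $(m,r)$-pattern embeds into it.
\end{definition}

The sets $L_j=[m]\times\{j\}$ are the \emph{layers}.
As adjacency is symmetric, every layer is a clique or an independent set.
Consequently, if a vertex has both a neighbor and a non-neighbor among the other vertices of $L_j$, then it lies in $L_{j-1}$ or $L_{j+1}$.

\begin{lemma}[\cite{duron}]\label{lem:pattern}
For every hereditary $2$-WQO class $\CC$ there are $m,r\ge2$ such that all graphs in $\CC$ are $(m,r)$-pattern-free.
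\end{lemma}

\begin{proof}
Otherwise, $\CC$ contains a $(4^r,r)$-pattern $G_r$ for every even $r\ge 2$.
Mark the first and the last layer of each $G_r$.
There are $r<t$ and an embedding $\phi$ of $G_r$ into $G_t$ that respects the marks.
For $j=1,\ldots,r$ we find a set $A_j\subseteq[4^r]$ of size at least $4^{r-j}$ such that $\phi$ maps $A_j\times\{j\}$ into a single layer $L_{w(j)}$ of $G_t$, where $|w(j+1)-w(j)|=1$ for $j<r$.

The first layer of $G_r$ is mapped into the two marked layers of $G_t$.
One of them receives at least half of it, which gives $A_1$.
Suppose $A_j$ has been found for some $j<r$, so $|A_j|\ge4$.
If $i\in A_j$ is neither its minimum nor its maximum, then $(i,j+1)$ has a neighbor and a non-neighbor in $A_j\times\{j\}$.
Its image therefore lies in $L_{w(j)-1}$ or $L_{w(j)+1}$.
One of these layers is hit by at least $(|A_j|-2)/2\ge|A_j|/4$ indices $i$, which gives $A_{j+1}$.

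Since marks are respected and $A_r\neq\emptyset$, both $w(1)$ and $w(r)$ belong to $\{1,t\}$.
But $|w(r)-w(1)|$ is odd and at most $r-1$, so it is neither $0$ nor $t-1$.
\end{proof}

\section{Flows and limits}

A \emph{step function} is a function on $\R$ that is locally constant outside a finite set.
The points where it is not locally constant are its \emph{jumps}.
A step function is constant on every interval that contains no jump.

\begin{definition}
A \emph{flow} on a graph $G$ is an action $(u,\lambda)\mapsto u+\lambda$ of the group $(\R,+)$ by automorphisms of $G$, such that $\lambda\mapsto\tp(u+\lambda,v)$ is a step function for all $u,v\in V(G)$.
We call $u+\lambda$ a \emph{translate} of $u$.
A vertex is \emph{fixed} if its translates all coincide, and \emph{free} if they are pairwise distinct.
\end{definition}

For example, take vertices $a(x)$ and $b(x)$ for $x\in\R$, and join $a(x)$ to $b(y)$ when $x\le y$.
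Shifting the indices is a flow on this graph.

\begin{observation}\label{obs:free}
In a graph with a flow, every vertex is fixed or free.
\end{observation}

\begin{proof}
The stabilizer of a vertex is a subgroup of $\R$ and a finite union of points and intervals.
If it is not $\{0\}$, then it is infinite, so it contains an interval of positive length and equals $\R$.
\end{proof}

We obtain flows as limits of finite configurations.
An \emph{array} over a linear order $I$ in a graph $G$ is a finite list of maps $f_i$, each with an arity $p_i\ge1$, where $f_i$ sends strictly increasing $p_i$-tuples from $I$ to vertices of $G$.
An array can be restricted to any subset of $I$.
Two arrays with the same arities are \emph{isomorphic} if some isomorphism between their orders preserves all the types $\tp(f_i(\bar x),f_j(\bar y))$.
An array is \emph{homogeneous} if $\tp(f_i(\bar x),f_j(\bar y))$ depends only on $i$, $j$, and the order type of the concatenation $\bar x\bar y$.
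We write $\bar x+\lambda$ for the tuple obtained by adding $\lambda$ to every entry of $\bar x$.

\begin{lemma}[Limit Lemma]\label{lem:limit}
Suppose that for every $n$ we are given an array over $[n]$ in an $(m,r)$-pattern-free graph $G_n$, and that these arrays all have the same list of arities.
Then there are an $(m,r)$-pattern-free graph $G$ and a homogeneous array $(f_i)$ over $\R$ in $G$, with these arities, such that:
\begin{enumerate}
\item its restriction to any finite set is isomorphic to a restriction of one of the given arrays, and
\item the rule $f_i(\bar x)+\lambda:=f_i(\bar x+\lambda)$ defines a flow on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the largest arity.
Color each subset of $[n]$ of size at most $2p$ by the isomorphism class of the restriction of the $n$th array to it.
The number of colors is bounded independently of $n$.
By Ramsey's theorem, for every $q\ge 2p$ some given array has a homogeneous restriction to a set of size $q$.
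Such a restriction is described by a table that assigns a type to each $i$, $j$, and order type of $\bar x\bar y$.
There are finitely many tables, so we may fix one that occurs for infinitely many $q$.

Use this table to assign a type to every pair of formal expressions $f_i(\bar x)$, $f_j(\bar y)$ with increasing real tuples $\bar x,\bar y$.
The expressions over any finite set of reals then have the same types as the corresponding vertices in a restriction of some given array.
It follows that ``equal'' is an equivalence relation on expressions, and that ``adjacent'' defines a graph $G$ on its classes.
It also follows that the first item holds, and that every finite induced subgraph of $G$ embeds into some $G_n$.
In particular, $G$ is $(m,r)$-pattern-free.

Adding $\lambda$ to all entries preserves order types, so the rule in the second item is a well-defined action by automorphisms.
Finally, $\tp(f_i(\bar x+\lambda),f_j(\bar y))$ can jump only at the finitely many $\lambda$ for which an entry of $\bar x+\lambda$ equals an entry of $\bar y$.
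\end{proof}

\section{Bounding the rank-width}

All the structure that we need from pattern-freeness is contained in the next lemma.
We prove it in Section~\ref{sec:cut}, after deriving the theorem from it.

\begin{lemma}[Cut Lemma]\label{lem:cut}
For all $m,r\ge2$ there is an integer $k$ with the following property.
If $G$ is an $(m,r)$-pattern-free graph with a flow and $a$ is a free vertex, then there is $Z\subseteq V(G)$ such that:
\begin{enumerate}
\item $a+\lambda\in Z$ if and only if $\lambda\le0$, and
\item the vertices of $Z$ have at most $k$ distinct neighborhoods in $V(G)\setminus Z$.
\end{enumerate}
\end{lemma}

The second use of the $2$-WQO hypothesis lets us store well-linkedness in an array.

\begin{lemma}[\cite{duron}]\label{lem:witness}
Let $\CC$ be hereditary and $2$-WQO.
For every $p$ there is $\ell$ such that each well-linked set $S$ of size $p$ in a graph $G\in\CC$ is also well-linked in some induced subgraph of $G$ that contains $S$ and has at most $\ell$ vertices.
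\end{lemma}

\begin{proof}
For each such $G$ and $S$, choose a smallest induced subgraph $H\in\CC$ that contains $S$ as a well-linked set.
If these subgraphs have unbounded size, we get a sequence of pairs $(H_i,S_i)$ of strictly increasing size.
For some $i<j$ there is an embedding of $H_i$ into $H_j$ that maps $S_i$ into $S_j$, and hence onto $S_j$.
Its image is a proper induced subgraph of $H_j$ in which $S_j$ is well-linked, contrary to the choice of $H_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\CC$ be hereditary and $2$-WQO.
Take $m,r$ from Lemma~\ref{lem:pattern} and $k$ from the Cut Lemma.
Put $s:=k+1$, and take $\ell$ from Lemma~\ref{lem:witness} for $p=2s$.

Suppose that $\CC$ has unbounded clique-width.
By Theorem~\ref{thm:os}, for every $n$ some $G_n\in\CC$ has a well-linked set of $n$ vertices, which we enumerate as $a(1),\ldots,a(n)$.
For every increasing $2s$-tuple $\bar x$ from $[n]$, Lemma~\ref{lem:witness} provides vertices $h_1(\bar x),\ldots,h_\ell(\bar x)$, possibly with repetitions, such that
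\begin{equation}\label{eq:witness}
\{a(x_1),\ldots,a(x_{2s})\}\text{ is a well-linked set in the graph induced by }h_1(\bar x),\ldots,h_\ell(\bar x).
\end{equation}
Apply the Limit Lemma to the arrays $(a,h_1,\ldots,h_\ell)$, keeping the names of the maps.
We obtain an $(m,r)$-pattern-free graph $G$ with a flow.
By the first item of that lemma, the vertices $a(x)=a(0)+x$ for $x\in\R$ are pairwise distinct, and \eqref{eq:witness} holds in $G$ for every increasing real $2s$-tuple.

Let $Z$ be given by the Cut Lemma for the free vertex $a(0)$.
Choose $\bar x$ with $s$ negative and $s$ positive entries, and let $H$ be the graph induced by $h_1(\bar x),\ldots,h_\ell(\bar x)$.
Then $Z$ contains exactly half of the well-linked set in~\eqref{eq:witness}, so $\rk_H(Z\cap V(H))\ge s=k+1$.
But the matrix defining this cut-rank has at most $k$ distinct rows, a contradiction.
\end{proof}

\section{Proof of the Cut Lemma}\label{sec:cut}

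Fix $m,r\ge2$.
Throughout this section, $G$ denotes an $(m,r)$-pattern-free graph with a flow.

\begin{definition}
Vertices $u,v$ of $G$ are \emph{linked} if the function $\lambda\mapsto\tp(u+\lambda,v)$ has a jump at $0$.
The \emph{link graph} $\Gamma$ has vertex set $V(G)$, and its edges, including loops, are the linked pairs.
\end{definition}

Being linked is symmetric, because $\tp(u+\lambda,v)=\tp(v-\lambda,u)$, and the flow acts on $\Gamma$ by automorphisms.
A fixed vertex is linked to nothing, while a free vertex is linked to itself.
Moreover, $u+\mu$ is linked to $v$ exactly when $\lambda\mapsto\tp(u+\lambda,v)$ has a jump at $\mu$.
In particular, $v$ is linked to only finitely many translates of $u$.

\begin{lemma}\label{lem:short}
Ignoring loops, $\Gamma$ has no induced path on $r$ vertices.
\end{lemma}

\begin{proof}
Suppose $u_1,\ldots,u_r$ is such a path.
Its vertices have links, so they are free.
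Choose $\delta>0$ such that none of the functions $\lambda\mapsto\tp(u_j+\lambda,u_{j'})$ has a jump with $0<|\lambda|\le m\delta$.
For $i,i'\in[m]$, the type
\[
\tp(u_j+i\delta,\;u_{j'}+i'\delta)=\tp(u_j+(i-i')\delta,\;u_{j'})
\]
is then determined by $j$, $j'$, and the sign of $i-i'$.
It is the same for all three signs exactly when $u_j$ and $u_{j'}$ are not linked, which for $j\ne j'$ means $|j-j'|>1$.

The vertices $u_j+i\delta$ are pairwise distinct.
Indeed, a coincidence with $i\ne i'$ would give $u_j+\lambda=u_{j'}$ for a whole interval of values $\lambda$, although $u_j$ is free, and a coincidence with $i=i'$ forces $j=j'$.
So these vertices induce an $(m,r)$-pattern in $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:apart}
Distinct translates of a vertex lie in distinct components of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose $P$ is a path in $\Gamma$ from $u$ to $u+\lambda\ne u$.
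By Observation~\ref{obs:free}, $u$ is free.
Hence the vertices of the paths $P+n\lambda$, for $n\in\mathbb{Z}$, induce an infinite connected subgraph of $\Gamma$.
All degrees in this subgraph are finite, since it consists of translates of finitely many vertices.
It therefore has vertices at arbitrarily large distance.
Shortest paths between them are induced, contradicting Lemma~\ref{lem:short}.
\end{proof}

The \emph{limit neighborhood} of a vertex $u$ is
\[
N^\infty(u):=\{v\in V(G): u-\lambda\text{ is adjacent to $v$ for all sufficiently large }\lambda\}.
\]
All translates of $u$ have the same limit neighborhood.
Since types are step functions, a vertex outside $N^\infty(u)$ is non-adjacent to $u-\lambda$ for all sufficiently large $\lambda$.

\begin{lemma}\label{lem:few}
There is $k$, depending only on $m$ and $r$, such that the vertices of any component of $\Gamma$ have at most $k$ distinct limit neighborhoods.
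\end{lemma}

\begin{proof}
Suppose not.
Then for every $n\ge1$ there are an $(m,r)$-pattern-free graph $G_n$ with a flow and a component $K$ of its link graph with at least $2^n$ distinct limit neighborhoods.
As $|K|\ge 2$, all vertices of $K$ are free.
We build an array in $G_n$ whose limit violates Lemma~\ref{lem:apart}.

\paragraph{Step 1: Building the array.}
There are $t_1,\ldots,t_n\in K$ and $c_1,\ldots,c_n\in V(G_n)$ such that
\begin{equation}\label{eq:split}
c_y\text{ belongs to exactly one of }N^\infty(t_y)\text{ and }N^\infty(t_{y'})\qquad\text{whenever }y<y'.
\end{equation}
To find them, start with $2^n$ distinct limit neighborhoods of vertices of $K$.
In round $y$, pick a vertex $c_y$ that lies in some but not all of the remaining sets.
It divides them into two groups.
Keep a largest group, and choose $t_y$ so that $N^\infty(t_y)$ is in the other one.
At least half of the sets survive each round, so all $n$ rounds can be carried out.

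Fix $a\in K$.
By Lemma~\ref{lem:short}, a shortest path from $a$ to $t_y$ in the link graph has fewer than $r$ edges.
Using loops, we extend it to a walk $a=u_{0,y},u_{1,y},\ldots,u_{r,y}=t_y$.
Define an array $(f_0,\ldots,f_r,g)$ over $[n]$ by
\[
f_j(x,y):=u_{j,y}+x\delta\quad(x<y),\qquad\qquad g(y):=c_y+\Lambda.
\]
For sufficiently small $\delta>0$ and sufficiently large $\Lambda$, it has the following properties.
\begin{enumerate}[label=(\Alph*)]
\item $f_0(x,y)=f_0(x',y')$ if and only if $x=x'$.
\item If $j<r$ and $x^-<x<x^+<y$, then the three types $\tp(f_j(x,y),f_{j+1}(x',y))$ for $x'\in\{x^-,x,x^+\}$ are not all the same.
\item If $y<y'$, then $g(y)$ is adjacent to exactly one of $f_r(x,y)$ and $f_r(x',y')$, for all $x<y$ and $x'<y'$.
\end{enumerate}
Property (A) holds because $a$ is free.
For small $\delta$, the types in (B) are the values of $\lambda\mapsto\tp(u_{j,y}+\lambda,u_{j+1,y})$ just right of $0$, at $0$, and just left of $0$, and this function has a jump at $0$.
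For large $\Lambda$ and all $x,y,z\in[n]$, the vertex $t_z+x\delta$ is adjacent to $c_y+\Lambda$ if and only if $c_y\in N^\infty(t_z)$.
So (C) follows from~\eqref{eq:split}.

\paragraph{Step 2: Passing to the limit.}
The Limit Lemma gives an $(m,r)$-pattern-free graph $G$ with a flow and a homogeneous array $(f_0,\ldots,f_r,g)$ over $\R$.
This array satisfies (A)--(C), since each instance of them involves finitely many indices.
The new flow moves both coordinates: $f_j(x,y)+\lambda=f_j(x+\lambda,y+\lambda)$.
Let $D$ be the component of $g(0)$ in the link graph of $G$.
We show by downward induction on $j$ that
\begin{equation}\label{eq:D}
f_j(x,0)\in D\qquad\text{for all }x<0.
\end{equation}
By (C), for every $\lambda>0$ the vertex $g(0)$ is adjacent to exactly one of $f_r(x,0)$ and $f_r(x,0)+\lambda$.
Thus $f_r(x,0)$ is linked to $g(0)$, which settles the case $j=r$.

Let $j<r$, and choose $x^-<x<x^+<0$.
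Write
\[
u:=f_j(x,0),\qquad v^-:=f_{j+1}(x^-,0),\qquad v:=f_{j+1}(x,0),\qquad v^+:=f_{j+1}(x^+,0).
\]
By induction $v^-,v,v^+\in D$, so it suffices to show that $u$ is linked to one of them.
If it is not, then for small $\varepsilon>0$ we have
\begin{align*}
\tp(u,v^+)&=\tp(u-\varepsilon,v^+)=\tp(u-\varepsilon,v)=\tp(u,v),\\
\tp(u,v^-)&=\tp(u+\varepsilon,v^-)=\tp(u+\varepsilon,v)=\tp(u,v).
\end{align*}
The outer equalities express the absence of links.
The middle ones hold by homogeneity: both $x$ and $x^+$ lie strictly between $x-\varepsilon$ and $-\varepsilon$, while both $x^-$ and $x$ lie below $x+\varepsilon<0$.
This contradicts (B) and proves~\eqref{eq:D}.

Finally, put $b:=f_0(-2,0)$.
By (A), we have $b+1=f_0(-1,1)=f_0(-1,0)\ne b$.
By~\eqref{eq:D}, both $b$ and $b+1$ lie in $D$, contradicting Lemma~\ref{lem:apart}.
\end{proof}

\begin{proof}[Proof of the Cut Lemma]
Take $k$ from Lemma~\ref{lem:few}.
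Let $K$ be the component of $a$ in $\Gamma$, and set
\[
Z:=\bigcup_{\lambda\le0}\,(K+\lambda).
\]
The set $K+\lambda$ is the component of $a+\lambda$.
As $a$ is free, these components are pairwise disjoint by Lemma~\ref{lem:apart}.
This gives the first item.

For the second, let $u\in Z$ and $v\notin Z$.
For every $\lambda\ge0$ we have $u-\lambda\in Z$, and $Z$ is a union of components of $\Gamma$, so $u-\lambda$ is not linked to $v$.
Thus the step function $\lambda\mapsto\tp(u-\lambda,v)$ has no jump in $[0,\infty)$ and is constant there.
It follows that the neighborhood of $u$ in $V(G)\setminus Z$ is $N^\infty(u)\setminus Z$.
Every $u\in Z$ is a translate of a vertex of $K$, so by Lemma~\ref{lem:few} there are at most $k$ such sets.
\end{proof}

\end{document}
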